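\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amsthm,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\perm}{\mathrm{perm}}
\newcommand{\bethe}{\mathrm{bethe}}
\newcommand{\ssink}{\mathrm{scaledsinkhorn}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\E}{\mathbb{E}}

\title{The Exact Approximation Ratio of the Bethe Permanent\\ for Low Rank Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine the largest possible ratio between the permanent and the Bethe permanent of an $N\times N$ non-negative matrix of rank at most $k$, for every $k\le N/2$. It is attained by a direct sum of $k$ all-ones blocks whose sizes differ by at most one, and it equals $(2\pi N/(ek))^{k/2}\exp(-O(k^2/N))$. Anari, Charikar, Shiragur and Sidford (2020) proved a bound of $\exp(O(k\log(N/k)))$ under the stronger hypothesis of non-negative rank at most $k$. Our bound is smaller, by a factor of more than $e^{k/2}$, than the one that follows from Lavi's recent theorem on stochastic matrices of bounded rank (2026). It also improves the $2^{N/2}$ bound of Anari and Rezaei (2019) for every $k<N/2$; for larger $k$ and even $N$ no improvement is possible.

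We obtain this result from an upper bound on the entropy of a random permutation that has one term for each marginal probability. The marginals of a low rank matrix need not form a low rank matrix. We handle this by charging their distance from a suitable scaling of the input to the slack in the Bethe objective.
\end{abstract}

\section{Introduction}

The Bethe permanent is a lower bound on the permanent of a non-negative matrix that can be computed by convex optimization \cite{Gur11,Von13}. For a general $N\times N$ matrix it is within a factor $2^{N/2}$ of the permanent, and a direct sum of $2\times2$ all-ones blocks shows that this factor cannot be lowered \cite{AR19}.

The matrices that arise in applications often have more structure. For example, the probability of observing a given profile, i.e.\ a multiset of frequencies, in a sample from a discrete distribution is proportional to the permanent of a matrix with few distinct columns. With this application in mind, Anari, Charikar, Shiragur and Sidford \cite{ACSS} proved that the Bethe permanent and the scaled Sinkhorn permanent are both $\exp(O(k\log(N/k)))$ approximations for matrices of non-negative rank at most $k$. They also showed that the order of the exponent is correct.

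Their theorem leaves two questions: \emph{does ordinary rank suffice, and what is the exact approximation ratio?} For the scaled Sinkhorn permanent, both are answered by Lavi's recent determination of the maximum permanent of a stochastic matrix of given rank \cite{Lav26a}. His theorem also gives a bound for the Bethe permanent in terms of ordinary rank. That bound is not tight for any $k$, and when $N\le5k$ it is weaker than $2^{N/2}$.

In this work we find the exact ratio for the Bethe permanent whenever $k\le N/2$. The worst matrix of rank at most $k$ is block diagonal, with $k$ all-ones blocks of nearly equal size. Together with \cite{AR19}, this settles every pair $(N,k)$ except those with $N$ odd and $k>N/2$. For those pairs we determine the ratio only up to a factor of $1.118$.

\paragraph{Organization of the paper:} Section~\ref{sec:prelims} contains preliminaries. Section~\ref{sec:results} states our results and compares them with earlier work. We prove the entropy bound in Section~\ref{sec:entropy}, the upper bound for low rank matrices in Section~\ref{sec:upper}, and the matching lower bound in Section~\ref{sec:lower}. Section~\ref{sec:profile} treats repeated columns and profile probabilities.

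\subsection{Overview of Techniques}

Draw a permutation with probability proportional to its contribution to $\perm(A)$, and let $P$ be its matrix of marginals. Revealing the rows in random order, as in \cite{Rad97,CK09,AR19}, bounds the entropy of this permutation by a sum over the rows of $P$. We apply the AM--GM inequality to a Laplace transform to split each row term into a sum over entries. Nothing is lost on rows that are uniform on their support. As a result, the logarithm of the approximation ratio is at most $\sum_{i,j}P_{ij}\psi(P_{ij})$ for an explicit concave function $\psi$.

The extremal matrices have blocks of two sizes, $m$ and $m+1$. We therefore compare $\psi$ with its chord through $1/(m+1)$ and $1/m$. Chords of this kind also appear in the entropy inequalities of Harremo\"es and Tops\o e \cite{HT01}. The comparison would finish the proof if we knew that $\|P\|_F^2\le k$. However, the rank hypothesis concerns $A$, and $P$ may have much larger rank.

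To use the hypothesis, we evaluate the Bethe objective at a doubly stochastic witness other than $P$. This gains a relative entropy term, which pays for the difference between $P$ and a scaling of $A$. For $m\ge6$ the witness is the doubly stochastic scaling of $A$, whose row maxima sum to at most $k$. For $2\le m\le5$ we use the doubly stochastic scaling of the matrix with entries $A_{ij}/(1-P_{ij})$, and we project the rows of $P$ onto the row space of $A$. In both cases the theorem reduces to an inequality between two probability vectors.

\section{Preliminaries}\label{sec:prelims}

Logarithms are natural and $0\log0=0$. The rank of a matrix is its rank over the reals, which is at most its non-negative rank. We write $J_n$ for the $n\times n$ all-ones matrix and $H$ for Shannon entropy. The permanent of an $N\times N$ matrix is $\perm(A)=\sum_\sigma\prod_iA_{i\sigma(i)}$, where $\sigma$ ranges over the permutations of $\{1,\dots,N\}$.

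\begin{defn}
For a non-negative matrix $A$ and a doubly stochastic matrix $Q$, let
\[
F(A,Q)=\sum_{i,j}\Big[Q_{ij}\log\frac{A_{ij}}{Q_{ij}}+(1-Q_{ij})\log(1-Q_{ij})\Big].
\]
The Bethe permanent is $\bethe(A)=\max_Q\exp F(A,Q)$. The scaled Sinkhorn permanent is $\ssink(A)=\max_Q\exp\big(\sum_{i,j}Q_{ij}\log(A_{ij}/Q_{ij})-N\big)$. When $\perm(A)>0$ we put $\gap(A)=\log\perm(A)-\log\bethe(A)$.
\end{defn}

A \emph{scaling} of $A$ is a matrix $D_1AD_2$, where $D_1$ and $D_2$ are diagonal with positive diagonal entries. Scaling changes neither the rank nor the gap. We use the following known results.

\begin{lemma}\label{lem:known}
Let $A$ be an $N\times N$ non-negative matrix.
\begin{enumerate}
\item $\bethe(A)\le\perm(A)$ \cite{Gur11,Sch98}, and $\perm(A)\le2^{N/2}\bethe(A)$ \cite{AR19}.
\item If $A$ is positive, then $F(A,\cdot)$ is concave on the doubly stochastic matrices \cite{Von13}.
\item If $A$ is positive, then it has a doubly stochastic scaling \cite{Sin64}.
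\end{enumerate}
\end{lemma}

For $a,b>0$ let $\kl(a,b)=a\log(a/b)-a+b$. The next inequality is the standard one used to prove Pinsker's inequality.

\begin{lemma}\label{lem:kl}
For all $a,b>0$ we have $\kl(a,b)\ge\dfrac{3(a-b)^2}{2(a+2b)}$.
\end{lemma}
\begin{proof}
By homogeneity take $b=1$. The function $(2a+4)\kl(a,1)-3(a-1)^2$ and its derivative vanish at $a=1$. Its second derivative is $4(\log a+1/a-1)\ge0$.
\end{proof}

\subsection{Auxiliary functions}

For $x\in(0,1]$ define
\[
\gamma(x)=1+\log x+x\log\Gamma(1+1/x),\qquad
\omega(x)=1+\frac{(1-x)\log(1-x)}{x}=\sum_{n\ge1}\frac{x^n}{n(n+1)},
\]
and let $\psi=\gamma-\omega$. For an integer $m\ge2$ define
\begin{equation}\label{eq:rho}
\rho_m=\frac{m!}{m^m}\Big(\frac m{m-1}\Big)^{m(m-1)},\qquad\text{so that}\qquad \log\rho_m=m\,\psi(1/m).
\end{equation}
For example, $\rho_2=2$ and $\rho_3=81/32$. Let $\ell_m(x)=\alpha_m+\beta_mx$ be the line that agrees with $\psi$ at $1/(m+1)$ and $1/m$. Explicitly,
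\begin{equation}\label{eq:line}
\alpha_m=\log\rho_{m+1}-\log\rho_m,\qquad \beta_m=\log\rho_m-m\alpha_m.
\end{equation}
Finally, for $x\in(0,1)$ let
\[
\kappa(x)=\frac1{2x}-\frac16+\omega''(x)=\frac1{2x}+\frac16+\sum_{n\ge1}\frac{n+1}{n+3}\,x^n .
\]
Every decimal estimate in this paper is the evaluation of an explicit function at a stated point. Derivatives can be evaluated from
\[
\gamma'(x)=\frac1x+\log\Gamma(1+1/x)-\frac{\Gamma'(1+1/x)}{x\,\Gamma(1+1/x)},\qquad
\omega'(x)=-\frac{x+\log(1-x)}{x^2}.
\]

\begin{lemma}\label{lem:functions}
The following hold on $(0,1)$.
\begin{enumerate}
\item The function $\gamma$ is increasing and concave, and $x\gamma'(x)$ is increasing.
\item The function $f(x)=x\gamma(x)$ satisfies $0<f''(x)<1/x$.
\item We have $\kappa\le-\psi''\le\kappa+\frac16$. The function $\kappa$ is convex, decreasing on $(0,0.45]$, and at least $1.71$ everywhere. In particular, $\psi$ is concave.
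\end{enumerate}
\end{lemma}
\begin{proof}
Binet's first formula \cite[\S12.31]{WW27} gives
\begin{equation}\label{eq:binet}
\gamma(x)=\frac x2\log\frac{2\pi}x+x\int_0^\infty\eta(y)e^{-y/x}\,dy,\qquad
\eta(y)=\sum_{n\ge1}\frac2{y^2+4\pi^2n^2}\in\Big(0,\frac1{12}\Big].
\end{equation}
Differentiating under the integral sign, we get
\begin{equation}\label{eq:gammader}
0\le\gamma'(x)-\frac12\log\frac{2\pi}{ex}\le\frac x6,\qquad
0\le\gamma''(x)+\frac1{2x}\le\frac16 .
\end{equation}
Hence $\gamma$ is increasing and concave. Also $(x\gamma'(x))'\ge\gamma'(1)-\frac12>0$, because $\gamma'(1)=0.577\ldots$ is Euler's constant.

Next, $f''=2\gamma'+x\gamma''$ lies between $\log\frac{2\pi}x-\frac32>0$ and $\log\frac{2\pi}{ex}$. The second claim follows since $x\log\frac{2\pi}{ex}\le2\pi/e^2<1$.

The bounds on $\psi''$ follow from \eqref{eq:gammader}, and $\kappa$ is convex term by term. We have $\kappa(0.45)>1.74$, $-0.43<\kappa'(0.45)<0$ and $\kappa'(0.5)>0$. So the minimum of $\kappa$ is attained in $[0.45,0.5]$ and is at least $1.74-0.43\cdot0.05>1.71$.
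\end{proof}

By concavity, $\ell_m\ge\psi$ outside the interval $(1/(m+1),1/m)$, and the slopes $\beta_m$ increase with $m$. They are positive since $\beta_2>0$.

\section{Results}\label{sec:results}

Our main result bounds the approximation ratio of the Bethe permanent in terms of ordinary rank.

\begin{theorem}[Bethe permanent approximation for low rank matrices]\label{thm:main}
Let $1\le k\le N/2$ and write $N=mk+h$ with $0\le h<k$. Every $N\times N$ non-negative matrix $A$ of rank at most $k$ satisfies
\[
\bethe(A)\le\perm(A)\le\rho_m^{\,k-h}\rho_{m+1}^{\,h}\;\bethe(A).
\]
\end{theorem}

The factor cannot be improved for any of these values of $N$ and $k$, even if we assume non-negative rank at most $k$.

\begin{theorem}[Matching lower bound]\label{thm:lb}
Let $N,k,m,h$ be as in Theorem~\ref{thm:main}. The direct sum of $k-h$ copies of $J_m$ and $h$ copies of $J_{m+1}$ has rank $k$ and attains the upper bound.
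\end{theorem}

The following simpler form holds for every rank. For $k\le N/2$ it exceeds the exact ratio by a factor $\exp(O(k^2/N))$.

\begin{cor}\label{cor:closed}
Let $1\le k\le N$. Every $N\times N$ non-negative matrix $A$ of rank at most $k$ satisfies
\[
\perm(A)\le\Big(\frac{2\pi N}{ek}\Big)^{k/2}\bethe(A).
\]
\end{cor}

Suppose $k>N/2$. If $N$ is even, the worst-case ratio is $2^{N/2}$, by \cite{AR19} and the example of rank $N/2$. If $N\ge3$ is odd, the ratio lies between $\frac{81}{32}\,2^{(N-3)/2}$ and $2^{N/2}$, by the example of rank $(N-1)/2$. These two numbers differ by a factor less than $1.118$, and we leave the exact value in this case open.

The first step of our proof is an entropy inequality that holds for every distribution on permutations.

\begin{theorem}[Entropy bound from the marginals]\label{thm:entropy}
Let $\sigma$ be a random permutation of $\{1,\dots,N\}$ and let $P_{ij}=\Pr(\sigma(i)=j)$. Then
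\[
H(\sigma)\le\sum_{i,j:\,P_{ij}>0}P_{ij}^2\log\Gamma(1+1/P_{ij}).
\]
\end{theorem}

When the columns repeat, as they do for profile probabilities, this inequality gives a bound in terms of the multiplicities.

\begin{cor}[Repeated columns]\label{cor:columns}
Suppose that the columns of a non-negative square matrix $A$ are partitioned into classes of identical columns. Let $\phi_1,\phi_2,\dots$ be the class sizes, and let $d$ be the number of classes of size one. Then
\[
\perm(A)\le1.42^{\,d}\Big(\prod_{j:\,\phi_j\ge2}\rho_{\phi_j}\Big)\bethe(A).
\]
When $d=0$, equality holds for the direct sum of the matrices $J_{\phi_j}$.
\end{cor}

\subsection{Related work}

\paragraph{Permanent approximations:} Vontobel \cite{Von13} proved the concavity of the Bethe objective and computed the ratio $\rho_m\sim\sqrt{2\pi m/e}$ for the all-ones matrix. Wu and Vontobel \cite{WV26} study block-structured positive matrices through double covers. Dong and Jain \cite{DJ26a} found the optimal ratio in terms of the girth of the support graph, a parameter that gives no information for positive matrices. Recent deterministic algorithms improve on the factor $2^{N/2}$ for general matrices by computing quantities other than the Bethe permanent \cite{Ana26,NP26,DJ26b,KLM26}.

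The random-order entropy argument is due to Radhakrishnan \cite{Rad97}. It was used with marginal probabilities by Cuckler and Kahn \cite{CK09} and by Anari and Rezaei \cite{AR19}; see also \cite{RO26}. Soules \cite{Sou00} extended Br\'egman's bound to real matrices using the Gamma function. We are not aware of an earlier statement of the entrywise bound in Theorem~\ref{thm:entropy}.

\paragraph{Profile maximum likelihood:} The paper \cite{ACSS} applies its permanent bound to compute an $\exp(-O(\sqrt n\log n))$-approximate profile maximum likelihood distribution from $n$ samples. That algorithm was refined in \cite{ACSS20b,CJSS22}. Our results concern the permanent bound, and we claim no new guarantee for this optimization problem.

\paragraph{Comparison to \cite{ACSS} and \cite{Lav26a}:} Theorem~\ref{thm:main} strengthens \cite[Corollary 3.2]{ACSS} by replacing non-negative rank with rank and the $O(\cdot)$ estimate with the exact value. The examples in Theorem~\ref{thm:lb} are balanced versions of those in \cite[Theorem 3.3]{ACSS}.

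Let $n_1,\dots,n_k$ be the block sizes in Theorem~\ref{thm:lb}. Lavi \cite{Lav26a,Lav26b} proved that a stochastic matrix of rank at most $k$ has permanent at most $\prod_in_i!/n_i^{n_i}$. After scaling, this gives the optimal bound
\[
\perm(A)\le\Big(\prod_i\frac{n_i!\,e^{n_i}}{n_i^{n_i}}\Big)\ssink(A).
\]
Since $\ssink(A)\le\bethe(A)$, the same factor is valid for the Bethe permanent. It exceeds ours by $\prod_i\exp(n_i\,\omega(1/n_i))>e^{k/2}$. For instance, when $N=3k$ the factors from \cite{Lav26a}, from \cite{AR19} and from Theorem~\ref{thm:main} are about $4.46^k$, $2.83^k$ and $2.53^k$, respectively. Our proof of Theorem~\ref{thm:main} uses neither of the two earlier bounds.

\section{The entropy of a random permutation}\label{sec:entropy}

Here we prove Theorem~\ref{thm:entropy} and derive the bound on the gap that is used in the rest of the paper. For a probability vector $p$ with positive entries, define
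\[
L(p)=\sum_jp_j\int_0^1\E\log\Big(p_j+\sum_{l\ne j}p_lB_l\Big)\,dw,
\]
where the $B_l$ are independent Bernoulli variables with mean $w$.

\begin{lemma}\label{lem:L}
We have $L(p)\le\sum_jp_j\big(\gamma(p_j)-1\big)$.
\end{lemma}
\begin{proof}
For $z\ge0$, $w\in[0,1]$ and $q\in(0,1]$, define
\[
\Phi(z,w)=\prod_l(1-w+we^{-p_lz}),\qquad \Phi_q(z,w)=(1-w+we^{-qz})^{1/q},
\]
\[
M(z)=\int_0^1\frac{1-\Phi(z,w)}w\,dw,\qquad M_q(z)=\int_0^1\frac{1-\Phi_q(z,w)}w\,dw.
\]
The functions $M$ and $M_q$ are bounded and equal $z+O(z^2)$ near zero. Differentiating,
\[
M'(z)=\sum_jp_j\int_0^1\E\exp\Big(-z\Big(p_j+\sum_{l\ne j}p_lB_l\Big)\Big)dw,\qquad
M_q'(z)=\frac{q(1-e^{-z})}{e^{qz}-1}.
\]
Frullani's integral $\log T=\int_0^\infty(e^{-z}-e^{-Tz})\,dz/z$, followed by integration by parts, gives
\begin{equation}\label{eq:LM}
L(p)=\int_0^\infty\frac{e^{-z}-M'(z)}z\,dz=\int_0^\infty\frac{1-e^{-z}-M(z)}{z^2}\,dz.
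\end{equation}
Malmst\'en's formula \cite[\S12.31]{WW27} states that
\[
\log\Gamma(1+a)=\int_0^\infty\Big(ae^{-y}-\frac{1-e^{-ay}}{e^y-1}\Big)\frac{dy}y .
\]
Take $a=1/q$ and $y=qz$, multiply by $q$, and add Frullani's integral for $\log q$. We obtain
\begin{equation}\label{eq:LMq}
\gamma(q)-1=\int_0^\infty\frac{e^{-z}-M_q'(z)}z\,dz=\int_0^\infty\frac{1-e^{-z}-M_q(z)}{z^2}\,dz.
\end{equation}
By the weighted AM--GM inequality, $\Phi=\prod_l\Phi_{p_l}^{\,p_l}\le\sum_lp_l\Phi_{p_l}$. Hence $M\ge\sum_lp_lM_{p_l}$, and the lemma follows by comparing \eqref{eq:LM} with \eqref{eq:LMq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Fix an order of the rows. Let $V_i$ be the set of columns not used by the rows that precede $i$. Given those rows, compare the law of $\sigma(i)$ with the distribution on $V_i$ proportional to $P_{ij}$. The chain rule and the non-negativity of relative entropy give
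\[
H(\sigma)\le\sum_i\E\log\frac{\sum_{l\in V_i}P_{il}}{P_{i\sigma(i)}} .
\]
Now give the rows independent uniform labels in $[0,1]$, independently of $\sigma$, and order them by decreasing label. Condition on $\sigma$ and on the label $w$ of row $i$. Then $\sigma(i)\in V_i$, and the other columns belong to $V_i$ independently with probability $w$.

Averaging over the labels gives $H(\sigma)\le\sum_i\big(H(P_i)+L(P_i)\big)$, where $P_i$ is the vector of non-zero entries in row $i$. By Lemma~\ref{lem:L},
\begin{equation}\label{eq:entropy}
H(\sigma)\le\sum_{i,j:\,P_{ij}>0}P_{ij}\big(\gamma(P_{ij})-1-\log P_{ij}\big),
\end{equation}
which is the stated inequality.
\end{proof}

Let $A$ be a positive matrix with $N\ge2$, and draw $\sigma$ with probability $\prod_iA_{i\sigma(i)}/\perm(A)$. We call $P_{ij}=\Pr(\sigma(i)=j)$ the \emph{marginal matrix} of $A$. It is doubly stochastic, has entries in $(0,1)$, and does not change when $A$ is scaled.

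\begin{cor}\label{cor:gap}
Let $A$ be positive with marginal matrix $P$. For every positive doubly stochastic $Q$,
\[
\gap(A)\le\sum_{i,j}\Big[P_{ij}\log\frac{A_{ij}}{P_{ij}}+P_{ij}\gamma(P_{ij})-Q_{ij}\log\frac{A_{ij}}{Q_{ij}}-Q_{ij}\omega(Q_{ij})\Big].
\]
\end{cor}
\begin{proof}
Apply \eqref{eq:entropy} to the identity $\log\perm(A)=H(\sigma)+\sum_{i,j}P_{ij}\log A_{ij}$. Then subtract the inequality
\[
\log\bethe(A)\ge F(A,Q)=\sum_{i,j}\Big[Q_{ij}\log\frac{A_{ij}}{Q_{ij}}+Q_{ij}\omega(Q_{ij})\Big]-N.\qedhere
\]
\end{proof}

\section{The Bethe permanent for low rank matrices}\label{sec:upper}

In this section we prove Theorem~\ref{thm:main}. It will follow from a family of linear bounds.

\begin{lemma}\label{lem:linear}
Let $A$ be a positive $N\times N$ matrix of rank at most $k$, with $N\ge2$. For every integer $m\ge2$,
\[
\gap(A)\le\alpha_mN+\beta_mk.
\]
\end{lemma}

We treat $m\ge6$ in Section~\ref{sec:large} and $2\le m\le5$ in Section~\ref{sec:small}. Each case uses an inequality for a single row. The proofs of these two row inequalities are deferred to Section~\ref{sec:missing}.

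\subsection{The case of large blocks}\label{sec:large}

\begin{lemma}[Row inequality for large blocks]\label{lem:large}
Let $m\ge6$, let $p$ and $s$ be probability vectors with entries in $(0,1)$, and let $t=\max_js_j$. Then
\[
\sum_j\Big[p_j\gamma(p_j)-p_j\log\frac{p_j}{s_j}-s_j\omega(s_j)\Big]\le\ell_m(t).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:linear} for $m\ge6$]
After scaling we may assume that $A$ is doubly stochastic. Take $Q=A$ in Corollary~\ref{cor:gap} and apply Lemma~\ref{lem:large} to each row. This gives
\[
\gap(A)\le\alpha_mN+\beta_m\sum_i\max_jA_{ij}.
\]
It remains to show that $\sum_i\max_jA_{ij}\le k$, which is a form of the Fan--Hoffman inequality \cite{FH54}. Let $j(i)$ be the position of a largest entry of row $i$, and let $C_{il}=A_{i,j(l)}$. Every column of $C$ is a column of $A$. So $C$ is column stochastic and has rank at most $k$. It therefore has at most $k$ non-zero eigenvalues, each of modulus at most one. Hence $\sum_i\max_jA_{ij}=\operatorname{tr}C\le k$.
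\end{proof}

\subsection{The case of small blocks}\label{sec:small}

For $p,r\in(0,1)$ let $G(p,r)=\kl(p,r)+\kl(1-r,1-p)$.

\begin{lemma}[Row inequality for small blocks]\label{lem:small}
Let $2\le m\le5$, and let $p$ and $r$ be probability vectors with entries in $(0,1)$. There is a real number $c$ such that
\[
\sum_j\big[p_j\psi(p_j)-G(p_j,r_j)\big]\le\alpha_m+\beta_m\sum_j\Big[p_j^2-\big(p_j-c\,r_j(1-p_j)\big)^2\Big].
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:linear} for $2\le m\le5$]
Let $P$ be the marginal matrix of $A$. The positive matrix with entries $A_{ij}/(1-P_{ij})$ has a doubly stochastic scaling $R$. Applying the same scaling to $A$ does not change $P$. We may therefore assume that
\[
A_{ij}=R_{ij}(1-P_{ij}).
\]
Take $Q=R$ in Corollary~\ref{cor:gap}. Write $p=P_{ij}$ and $r=R_{ij}$, and recall that $x\omega(x)=x+(1-x)\log(1-x)$. The $(i,j)$ term equals
\[
p\psi(p)-p\log\frac pr-(1-r)\log\frac{1-r}{1-p}+(p-r)=p\psi(p)-G(p,r)+(r-p).
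\]
The terms $r-p$ sum to zero. Let $P_i$ and $A_i$ denote the $i$th rows of $P$ and $A$. By Lemma~\ref{lem:small}, there are numbers $c_i$ with
\[
\gap(A)\le\alpha_mN+\beta_m\sum_i\big(\|P_i\|_2^2-\|P_i-c_iA_i\|_2^2\big).
\]
Let $\Pi$ be the orthogonal projection onto the row space of $A$. Since $c_iA_i$ lies in that space, the $i$th summand is at most $\|P_i\Pi\|_2^2$. A doubly stochastic matrix has operator norm one, so
\[
\sum_i\|P_i\Pi\|_2^2=\|P\Pi\|_F^2\le\|\Pi\|_F^2\le k.\qedhere
\]
\end{proof}

\subsection{Combining everything together}\label{sec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is in Lemma~\ref{lem:known}. For the upper bound, first let $A$ be positive. Since $N\ge2k$ we have $m\ge2$. Lemma~\ref{lem:linear} and \eqref{eq:line} give
\[
\gap(A)\le\alpha_m(mk+h)+\beta_mk=(k-h)\log\rho_m+h\log\rho_{m+1}.
\]

Now let $A$ be non-negative. We may assume that $\perm(A)>0$, so that $A$ has no zero row or column. For $\varepsilon>0$, the matrix
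\[
A_\varepsilon=A(I+\varepsilon J_NA)
\]
is positive and has rank at most $k$. So the bound holds for $A_\varepsilon$, and $\perm(A_\varepsilon)\to\perm(A)$ as $\varepsilon\to0$.

The function $(a,q)\mapsto a^qq^{-q}(1-q)^{1-q}$, with $0^0=1$, is upper semicontinuous on $[0,\infty)\times[0,1]$. The doubly stochastic matrices form a compact set. Hence $\limsup_{\varepsilon\to0}\bethe(A_\varepsilon)\le\bethe(A)$, and the bound holds for $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
By \eqref{eq:rho}, \eqref{eq:binet} and the series for $\omega$,
\[
\tfrac12\log(2\pi m/e)-O(1/m)\le\log\rho_m\le\tfrac12\log(2\pi m/e).
\]
For $k\le N/2$, the corollary follows from Theorem~\ref{thm:main} and the concavity of the logarithm. The same estimate shows that the loss is $\exp(O(k^2/N))$.

The function $\frac k2\log\frac{2\pi N}{ek}$ is concave in $k$ and exceeds $\frac N2\log2$ at $k=N/2$ and at $k=N$. So for $k>N/2$ the corollary follows from Lemma~\ref{lem:known}.
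\end{proof}

\subsection{Missing proofs from Sections \ref{sec:large} and \ref{sec:small}}\label{sec:missing}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $f(x)=x\gamma(x)$ and $y=t\gamma'(t)$, so that $f'(t)=\gamma(t)+y$. For scalars $p\in(0,1)$ and $s\in(0,t]$ define
\[
T(p,s)=f(p)-\kl(p,s)-f'(t)(p-s).
\]
Both vectors sum to one, so the quantity to be bounded is
\[
\Psi=\sum_j\big[T(p_j,s_j)-s_j\omega(s_j)\big].
\]

\medskip\noindent\textbf{Bounds for one entry.} Let $\Delta(y)=1-e^{-2y}-y$. We claim that
\begin{align}
T(p,s)&\le s\gamma(t),\label{eq:T1}\\
T(p,s)&\le s\big[\gamma(t)-(1-s/t)\Delta(y)\big]\qquad\text{if }y\le1/2.\label{eq:T2}
\end{align}
By Lemma~\ref{lem:functions}, $T$ is concave in $p$, and its derivative at $p=s$ is $f'(s)-f'(t)\le0$. So it suffices to consider $p=zs$ with $0<z\le1$. For $s=t$ the derivative vanishes, so $T(p,t)\le T(t,t)=t\gamma(t)$. Now
\[
T(zs,s)/s=z\gamma(zs)-\kl(z,1)-(\gamma(t)+y)(z-1).
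\]
This expression increases with $s$, which proves \eqref{eq:T1}. Substituting the tangent bound $\gamma(zs)\le\gamma(t)+\gamma'(t)(zs-t)$ gives
\[
\frac{T(zs,s)}s\le\gamma(t)+\frac st\big[y(1-z)^2-\kl(z,1)\big]+\Big(1-\frac st\Big)\big[y-2yz-\kl(z,1)\big].
\]
If $y\le1/2$, the first bracket is non-positive by Lemma~\ref{lem:kl}. The second bracket is maximized at $z=e^{-2y}$, where it equals $-\Delta(y)$. This proves \eqref{eq:T2}.

Recall that $y$ increases with $t$. By \eqref{eq:gammader}, $y\le0.45$ when $t\le0.55$, and $y\ge0.27$ when $t\ge0.24$. We now consider three ranges of $t$.

\medskip\noindent\textbf{Case 1: $t\le0.24$.} By convexity, $\omega(s)\ge\omega(t)-\omega'(t)(t-s)$. Together with \eqref{eq:T2}, this gives
\[
\Psi\le\psi(t)-\lambda(t)D,\qquad\text{where}\quad D=\sum_js_j(t-s_j),\quad \lambda(t)=\gamma'(t)\frac{\Delta(y)}y-\omega'(t).
\]
The function $\Delta(y)/y$ is positive and decreasing on $(0,1/2]$, so $\lambda$ is decreasing in this range. We have $\lambda(1/6)>0.25$ and $\lambda(0.24)>0.02$. If $t\ge1/6$, it follows that $\Psi\le\psi(t)\le\ell_m(t)$.

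If $t<1/6$, let $n=\lfloor1/t\rfloor\ge6$ and $\delta=1-nt\in[0,t)$. Whenever two coordinates of $s$ lie in $(0,t)$, move mass from the smaller to the larger until one of them reaches $0$ or $t$. This does not increase $D$. The process ends with $n$ coordinates equal to $t$ and a remainder $\delta$. Hence $D\ge\delta(t-\delta)$.

On $[\frac1{n+1},\frac1n]$ we have $-\psi''\le(n+2)/2$, because $\omega''(1/6)<1/2$. Therefore
\[
\psi(t)-\ell_n(t)\le\frac{n+2}4\Big(\frac1n-t\Big)\Big(t-\frac1{n+1}\Big)=\frac{(n+2)\,\delta(t-\delta)}{4n(n+1)}\le\frac D4 .
\]
Thus $\Psi\le\ell_n(t)$. Finally, $\ell_n\le\ell_m$ on $[\frac1{n+1},\frac1n]$, since this holds at both endpoints.

\medskip
In the remaining two cases $t\ge1/6$, so $\ell_m(t)\ge\ell_6(t)\ge0.0797+0.8196\,t$. Let $g(t)=\gamma(t)-t\omega(t)$. We have $g''(t)=\gamma''(t)-1/(1-t)\le-1$.

\medskip\noindent\textbf{Case 2: $0.24\le t\le0.55$.} The concave function $\Delta$ exceeds $0.14$ at $0.27$ and at $0.45$, so $\Delta(y)\ge0.14$. One coordinate of $s$ equals $t$, and it contributes at most $t\psi(t)$ to $\Psi$. For the other coordinates we use \eqref{eq:T2} and $\omega(s)\ge s/2$. We get
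\[
\Psi\le t\psi(t)+(1-t)\big[\gamma(t)-\min(0.14,\,t/2)\big]=g(t)-(1-t)\min(0.14,\,t/2).
\]
The functions $g(t)-t(1-t)/2$ and $g(t)-0.14(1-t)$ are concave. Their tangents at $1/4$ and $1/3$, respectively, give
\[
g(t)-t(1-t)/2\le0.1263+0.616\,t,\qquad g(t)-0.14(1-t)\le0.0897+0.758\,t.
\]
Both right-hand sides are less than $0.0797+0.8196\,t$ for $t\ge0.24$.

\medskip\noindent\textbf{Case 3: $t\ge0.55$.} By \eqref{eq:T1}, $\Psi\le g(t)$. The tangent to $g$ at $1/2$ gives $g(t)\le0.4228+0.1545\,t$. This is less than $0.0797+0.8196\,t$ for $t\ge0.55$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Fix $m\in\{2,3,4,5\}$ and drop the subscript from $\ell,\alpha,\beta$. Let
\[
u=\frac1{m+1},\qquad v=\frac1m,\qquad e_u=\psi'(u)-\beta>0,\qquad e_v=\beta-\psi'(v)>0.
\]
We will take $c=1/(1-\tau)$ for some $\tau\in[u,v]$ that depends only on $p$. Put $B_\tau=\beta/(1-\tau)^2$. The values of $\beta$ in Table~\ref{tab} show that $\frac23B_\tau\le\frac23B_v<0.76$. Define
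\[
\Lambda_\tau(x)=\frac{B_\tau x}{1-\frac23B_\tau(1-x)^2}.
\]
This function increases with $\tau$. It also increases with $x$, since its derivative has the sign of $1-\frac23B_\tau(1-x^2)$.

\medskip\noindent\textbf{Step 1: eliminating $r$.} Consider scalars $p,r\in(0,1)$ and let $d=r-p$. By Lemma~\ref{lem:kl} and the inequality $1/a+1/b\ge4/(a+b)$,
\[
G(p,r)\ge\frac{3d^2}2\Big(\frac1{p+2r}+\frac1{3-r-2p}\Big)\ge\frac{6d^2}{3+d}\ge\frac32d^2 .
\]
We also have $p-cr(1-p)=c\,[\,p(p-\tau)-(1-p)d\,]$. Apply the inequality $(a-b)^2\le a^2/(1-\lambda)+b^2/\lambda$ with $\lambda=\frac23B_\tau(1-p)^2\in(0,1)$. This gives
\[
\beta\big(p-cr(1-p)\big)^2\le p\,\Lambda_\tau(p)(p-\tau)^2+G(p,r).
\]
It therefore suffices to find, for each probability vector $p$, a value $\tau\in[u,v]$ with
\[
\Xi_\tau:=\sum_jp_j\big[\ell(p_j)-\psi(p_j)-\Lambda_\tau(p_j)(p_j-\tau)^2\big]\ge0.
\]

\medskip\noindent\textbf{Step 2: a quadratic lower bound.} Let $\bar\kappa(x)=\kappa(x)$ for $x\le0.45$, and let $\bar\kappa(x)=1.71$ for $x>0.45$. By Lemma~\ref{lem:functions}, $\bar\kappa$ is non-increasing and $\bar\kappa\le\kappa$. Define
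\[
n_\tau(x)=\frac12\,\bar\kappa\Big(\frac{2\tau+x}3\Big)-\Lambda_\tau(x).
\]
This function is non-increasing in both $\tau$ and $x$. By Taylor's formula and then Jensen's inequality for $\kappa$,
\begin{align*}
\psi(\tau)+\psi'(\tau)(x-\tau)-\psi(x)&\ge(x-\tau)^2\int_0^1(1-z)\,\kappa\big(\tau+z(x-\tau)\big)\,dz\\
&\ge\frac{(x-\tau)^2}2\,\kappa\Big(\frac{2\tau+x}3\Big).
\end{align*}
Hence
\begin{equation}\label{eq:term}
\ell(x)-\psi(x)-\Lambda_\tau(x)(x-\tau)^2\ge\ell(\tau)-\psi(\tau)+(\beta-\psi'(\tau))(x-\tau)+n_\tau(x)(x-\tau)^2 .
\end{equation}
Write $\chi=\sum_jp_j^2$. Multiplying \eqref{eq:term} at $x=p_j$ by $p_j$ and summing gives
\begin{equation}\label{eq:Xi}
\Xi_\tau\ge\ell(\tau)-\psi(\tau)+(\beta-\psi'(\tau))(\chi-\tau)+\sum_jp_j(p_j-\tau)^2n_\tau(p_j).
\end{equation}

\medskip\noindent\textbf{Step 3: choosing $\tau$.} Table~\ref{tab} lists thresholds $t_0,\theta_0,\theta_1,\theta_2$ and the values that we need. Its last row refers to the function
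\[
W(t)=\ell(t)-B_v(0.2+0.8t)(t-v)^2-e_vv\,\frac{1-t}t .
\]

\begin{table}[ht]
\centering
\begin{tabular}{llcccc}
\toprule
 & & $m=2$ & $m=3$ & $m=4$ & $m=5$\\
\midrule
 & $\alpha$ & 0.23557 & 0.15635 & 0.11811 & 0.09517\\
 & $\beta$ & 0.22202 & 0.45967 & 0.61261 & 0.72733\\
 & $e_v$ & 0.14703 & 0.08545 & 0.06194 & 0.04902\\
 & $e_u$ & 0.15221 & 0.09100 & 0.06570 & 0.05164\\
\midrule
 & $t_0$ & 0.8 & 0.8 & 0.75 & 0.75\\
 & $\theta_0$ & 0.07 & 0.1 & 0.08 & 0.06\\
 & $\theta_1$ & 0.2 & 0.1 & 0.08 & 0.06\\
 & $\theta_2$ & $1/3$ & 0.225 & 0.225 & 0.225\\
\midrule
(a) & $n_v(t_0)$ & 0.127 & 0.004 & 0.027 & 0.012\\
(b) & $n_v(\theta_0)(v-\theta_0)^2/(2v-\theta_0)$ & 0.160 & 0.088 & 0.083 & 0.089\\
(c) & $\theta_1\,n_u(\theta_2)$ & 0.154 & 0.0928 & 0.080 & 0.064\\
(d) & $\theta_2\,n_u(\sqrt v)$ & 0.163 & 0.0922 & 0.104 & 0.121\\
(e) & $W(t_0)$ & 0.327 & 0.327 & 0.354 & 0.362\\
\bottomrule
\end{tabular}
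\caption{The first four rows are rounded to five decimals, the next four are exact, and rows (a)--(e) are lower bounds. Row (b) exceeds $e_v$, and rows (c) and (d) exceed $e_u$.}
\label{tab}
\end{table}

By row (a) and monotonicity,
\begin{equation}\label{eq:npos}
n_\tau(x)\ge0\qquad\text{for all }\tau\in[u,v]\text{ and }x\le t_0.
\end{equation}
Order the coordinates so that $p_1\ge p_2\ge\cdots$.

\medskip\noindent\textbf{Case 1: $p_1>t_0$.} Take $\tau=v$, and write $t=p_1=1-\varepsilon$, where $\varepsilon\le1/4$. Since $\frac23B_v\varepsilon\le0.2$, we have $1-\varepsilon\le(1-\frac23B_v\varepsilon^2)(1-0.8\varepsilon)$. Therefore $\Lambda_v(t)\le B_v(0.2+0.8t)$.

All other coordinates are at most $1/4$. By \eqref{eq:term} and \eqref{eq:npos}, each of them contributes at least $-e_vv\,p_j$ to $\Xi_v$. It follows that
\[
\Xi_v\ge t\,\big(W(t)-\psi(t)\big).
\]
The tangent to $\psi$ at $8/9$ gives $\psi(t)\le0.0932+1.037(1-t)$. The function $W$ is concave on $[t_0,1]$. It lies above this line at $t_0$ by row (e), and at $1$ because $W(1)=\alpha>0.095$. Hence $\Xi_v\ge0$.

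\medskip
From now on $p_1\le t_0$, so \eqref{eq:npos} applies to every coordinate.

\medskip\noindent\textbf{Case 2: $\chi\notin(u,v)$.} If $\chi\ge v$, then \eqref{eq:Xi} gives $\Xi_v\ge e_v(\chi-v)\ge0$. If $\chi\le u$, it gives $\Xi_u\ge e_u(u-\chi)\ge0$.

\medskip
In the remaining cases $u<\chi<v$. Then $p$ has at least $m+1$ coordinates, and all of them are less than $\sqrt v$.

\medskip\noindent\textbf{Case 3: $p_{m+1}\le\theta_0$.} Since $mv=1$, expanding the squares gives
\[
v-\chi=\sum_{j>m}p_j(2v-p_j)-\sum_{j\le m}(p_j-v)^2 .
\]
By \eqref{eq:Xi} and \eqref{eq:npos},
\[
\Xi_v\ge\sum_{j>m}p_j\big[(v-p_j)^2n_v(p_j)-e_v(2v-p_j)\big].
\]
The function $(v-x)^2/(2v-x)$ decreases on $[0,v]$. So every bracket is non-negative by row (b).

\medskip\noindent\textbf{Case 4: $p_{m+1}\ge\theta_1$.} Since $(m+1)u=1$, we have
\[
\chi-u=\sum_{j\le m+1}(p_j-u)^2-\sum_{j>m+1}p_j(2u-p_j).
\]
The last sum is non-negative because $p_j\le u$ for $j>m+1$. By \eqref{eq:Xi} and \eqref{eq:npos},
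\[
\Xi_u\ge\sum_{j\le m+1}(p_j-u)^2\big[p_j\,n_u(p_j)-e_u\big].
\]
If $p_j\in[\theta_1,\theta_2]$, the bracket is non-negative by row (c). If $p_j\in[\theta_2,\sqrt v]$, it is non-negative by row (d).

\medskip\noindent\textbf{Case 5: $\theta_0<p_{m+1}<\theta_1$.} This occurs only for $m=2$, with $0.07<p_3<0.2$. Take $\tau=5/12$, so that $|\chi-\tau|\le1/12$. At this point,
\[
\psi(\tau)-\ell(\tau)<0.0062,\qquad|\beta-\psi'(\tau)|<0.0013,\qquad n_\tau(0.2)>0.77 .
\]
The function $x(\tau-x)^2$ is unimodal on $[0,\tau]$ and exceeds $0.0084$ at $0.07$ and at $0.2$. Keeping only the term $j=3$ of the sum in \eqref{eq:Xi}, we get
\[
\Xi_\tau\ge-0.0062-\frac{0.0013}{12}+0.0084\cdot0.77>0 .
\]
This completes the last case.
\end{proof}

\section{Lower bound for the Bethe permanent approximation}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
The function $F(J_n,\cdot)$ is concave by Lemma~\ref{lem:known}, and it is invariant under permutations of the rows. So it is maximized at $Q=J_n/n$. This gives
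\[
\bethe(J_n)=n^n(1-1/n)^{n(n-1)}\qquad\text{and}\qquad\perm(J_n)=n!=\rho_n\,\bethe(J_n).
\]
The permanent is multiplicative over direct sums. So is the Bethe permanent, because a maximizer $Q$ must vanish wherever $A$ does. The stated direct sum therefore has ratio $\rho_m^{\,k-h}\rho_{m+1}^{\,h}$. Its rank and its non-negative rank both equal $k$.
\end{proof}

\section{Repeated columns and profile probabilities}\label{sec:profile}

\begin{proof}[Proof of Corollary~\ref{cor:columns}]
The case $N=1$ is trivial. The perturbation in Section~\ref{sec:combine} keeps identical columns identical, so we may assume that $A$ is positive. Taking $Q=P$ in Corollary~\ref{cor:gap} gives
\[
\gap(A)\le\sum_j\sum_iP_{ij}\psi(P_{ij}).
\]
If column $j$ lies in a class of size $\phi\ge2$, then $P_{ij}\le1/\phi$ by symmetry. Since $0<\psi'(1/2)<0.075$, the concave function $\psi$ increases on $(0,1/2]$. So the whole class contributes at most $\phi\,\psi(1/\phi)=\log\rho_\phi$.

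By Lemma~\ref{lem:functions}, a class of size one contributes at most
\[
\max\psi\le\psi(1/2)+\frac{0.075^2}{2\cdot1.71}<\log1.42 .
\]
The equality statement follows from the computation in Section~\ref{sec:lower}.
\end{proof}

The probability of a profile under a fixed distribution $p$ is a known multiple of the permanent of the matrix with entries $p_x^{f_y}$, where $f_y$ is the observed frequency of the symbol $y$ \cite[Section 2.1]{ACSS}. Symbols with the same frequency give identical columns. Let $\phi_j\ge1$ count the symbols with the $j$th frequency that occurs, including frequency zero. Corollary~\ref{cor:columns} then shows that the Bethe permanent approximates the profile probability within the factor $\prod_j\sqrt{2\pi\phi_j/e}$.

\end{document}
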